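# Strong convergence of the homotopy completion tower for connective structured ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harper and Hess proved that the homotopy completion tower of a 0-connected algebra over a connective operad converges strongly. We determine what happens when $\pi_0\neq0$. Under a condition that is automatic in their situation, and also for all $E_d$-operads, the tower converges strongly if and only if the algebra is nilpotent. We characterize the operads for which all nilpotent algebras converge. They are exactly the operads for which homotopy completion and TQ-completion agree on all connective algebras. We prove a conjecture of Schonsheck for these operads and disprove it in general. We also show that the trivial $E_\infty$-algebra on $S^{-1}$ is not homotopy complete.

## 1. Introduction

Let $R$ be a connective commutative ring spectrum. Let $\mathcal O$ be an operad in $R$-modules with $\mathcal O(0)=0$ and every $\mathcal O(n)$ connective. Here *$m$-connective* means that $\pi_i=0$ for $i<m$, and *connective* means $0$-connective. All constructions are derived, and we use ∞-categorical language.

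Write $\tau_k$ for truncation to arities $\le k$, and put $A=\tau_1\mathcal O=\mathcal O(1)$. The trivial algebra functor $U\colon \mathrm{Mod}_A\to\mathrm{Alg}_{\mathcal O}$ has left adjoint $Q=A\circ_{\mathcal O}-$. Topological Quillen homology is $\mathrm{TQ}=UQ$. Harper and Hess [HH] define
$$T_kX=\tau_k\mathcal O\circ_{\mathcal O}X,\qquad X^{h\wedge}=\lim_kT_kX,\qquad X^\wedge_{\mathrm{TQ}}=\operatorname{Tot}\,(UQ)^{\bullet+1}X .$$
The algebra $X$ is *homotopy complete* if $X\to X^{h\wedge}$ is an equivalence, and *TQ-complete* if $X\to X^\wedge_{\mathrm{TQ}}$ is one. A map of towers is a *pro-$\pi_*$-isomorphism* if it induces a pro-isomorphism on each homotopy group.

### Previous results

The strong convergence theorem [HH, Theorem 1.12(a),(b)] makes two assertions. A 0-connected algebra is homotopy complete. If $QX$ is 0-connected, the spectral sequence of $\{T_kX\}$ converges strongly. Later work gives the following.

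- Ching and Harper proved that 0-connected algebras are TQ-complete [CH1]. They also proved that a $\tau_N\mathcal O$-algebra is a retract of each of its two completions [CH2]. Zhang proved that limits of such algebras are TQ-local [Zh].
- Schonsheck proved that pullbacks of 0-connected algebras are TQ-complete. He conjectured that every algebra with a principally refined Postnikov tower is TQ-complete [S1, §1]. He also proved that the two completions agree when $X$ is connective and $QX$ is 0-connected [S2].
- Campos, Petersen, Robert-Nicoud and Wierstra [CPRW, §5] proved homotopy completeness under nilpotence and grading hypotheses. Their operads are Koszul, concentrated in degree 0, and defined over a field of characteristic zero. Nilpotent extensions of animated commutative rings are treated in [ND, §4].
- Heuts [He] says that an operad has *good completion* if all its trivial algebras are homotopy complete, and shows that the two completions then agree. He verifies this for the associative operad and for certain Koszul operads in characteristic zero. Petersen, Roca i Lucio and Yalin [PRY] give criteria for dg operads over a field, and a first example without good completion.

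### New results

Let $X$ be connective and let $M\subseteq\pi_iX$ be a subgroup. Let $DM$ be the subgroup generated by the elements
$$\theta(x_1,\dots,x_{n-1},y),\qquad n\ge2,\quad \theta\in\pi_0\mathcal O(n),\quad x_j\in\pi_0X,\quad y\in M. \tag{1}$$

**Definition.** An algebra $X$ is *nilpotent* if it is connective and for each $i$ there is a $j$ with $D^j\pi_iX=0$.

This is the analogue of a nilpotent space. It includes all 0-connected algebras and all connective $\tau_N\mathcal O$-algebras.

Write $X_{\le m}$ for the Postnikov truncations of a connective algebra, with $X_{\le-1}=0$. The Postnikov tower is *principally refined* if each map $X_{\le m}\to X_{\le m-1}$ is a finite composite of maps of the form $\operatorname{fib}(Y\to U\Sigma^{m+1}M)\to Y$, with $M$ a discrete $A$-module.

For a symmetric sequence $M$ with a right $A$-action and an $A$-module $V$, put
$$M_n(V)=\big(M(n)\otimes_{A^{\otimes n}}V^{\otimes n}\big)_{h\Sigma_n}.$$
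Let $K=A\circ_{\mathcal O}A$ be the bar construction of $\mathcal O$.

**Definition.** The operad $\mathcal O$ is *tame* if the connectivity of $K(n)$ tends to $\infty$ with $n$.

More generally, let $P$ be a discrete $A$-module. We call $\mathcal O$ *tame over $P$* if the connectivity of $K_n(W)$ tends to $\infty$ for every $k$ and every connective $A$-module $W$ with $\pi_0W\cong\bigoplus_{j\le k}\pi_0\mathcal O_j(P)$.

A tame operad is tame over every $P$. **Every operad is tame over $P=0$**, because $K_n(W)$ is then $n$-connective. The following operads are tame.

- The nonunital commutative operad, over any $R$. Here $K(n)$ is a sum of copies of $\Sigma^{n-1}R$ [Ch].
- The nonunital $E_d$-operad, over any $R$. By [CS], $K(n)$ is the $d(n-1)$-fold suspension of the dual of $R\otimes\mathrm{Conf}_n(\mathbb R^d)_+$. This configuration space is equivalent to a finite complex of dimension $(d-1)(n-1)$, so $K(n)$ is $(n-1)$-connective.
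- Connective Koszul operads over a field with generators in arities $2,\dots,N$. The homology of $K(n)$ lies in bar degrees $\ge (n-1)/(N-1)$ [Fr].

**Theorem A.** *Let $X$ be a connective $\mathcal O$-algebra, and assume that $\mathcal O$ is tame over $\pi_0QX$.*

1. *The map $QX\to\{QT_kX\}$ is a pro-$\pi_*$-isomorphism. Moreover $\operatorname{colim}_k\operatorname{Map}(T_kX,N)\simeq\operatorname{Map}(X,N)$ for every nilpotent algebra $N$ whose homotopy is bounded above.*
2. *The natural comparison map $X^\wedge_{\mathrm{TQ}}\to X^{h\wedge}$ is an equivalence.*
3. *The following are equivalent.*
   - *(a) $X\to\{T_kX\}$ is a pro-$\pi_*$-isomorphism.*
   - *(b) $X$ is homotopy complete, and the spectral sequence of $\{T_kX\}$ converges strongly.*
   - *(c) $X\to\{\operatorname{Tot}_s(UQ)^{\bullet+1}X\}$ is a pro-$\pi_*$-isomorphism.*
   - *(d) For each $i$, all elements (1) with $y\in\pi_iX$ vanish once $n$ is large enough.*
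   - *(e) $X$ is nilpotent.*
   - *(f) The Postnikov tower of $X$ is principally refined.*
4. *The spectral sequence of $\{T_kX\}$ converges strongly if and only if there is a TQ-equivalence from $X$ to a nilpotent algebra.*

The case $\pi_0QX=0$ contains [HH, Theorem 1.12(a),(b)] and the comparison theorem of [S2]; see Remark 5.2. The next theorem shows that tameness is exactly the condition needed on the operad.

**Theorem B.** *The following are equivalent.*

1. *$\mathcal O$ is tame.*
2. *$X\to\{T_kX\}$ is a pro-$\pi_*$-isomorphism for every nilpotent $X$.*
3. *$X^\wedge_{\mathrm{TQ}}\to X^{h\wedge}$ is an equivalence for every connective $X$.*
4. *The single trivial algebra $U(\bigoplus_{\mathbb N}A)$ is homotopy complete.*

Theorem A proves Schonsheck's conjecture for tame operads. The last theorem shows that the conjecture fails in general, and that the connectivity assumption on $X$ cannot be lowered by even one degree.

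**Theorem C.**

1. *Over any countable field there is an operad concentrated in degree 0 with a three-dimensional discrete algebra that has a principally refined Postnikov tower but is not TQ-complete.*
2. *Let $R$ be the sphere spectrum or $H\mathbb Z$. The trivial nonunital $E_\infty$-algebra on $\Sigma^{-1}R$ is not homotopy complete. In particular, the commutative operad in spectra does not have good completion.*

Section 8 specializes Theorem A to $E_d$-algebras. It also extends the finiteness and relative Hurewicz theorems of [HH] to nilpotent algebras. We do not classify the algebras that are homotopy complete without converging strongly.

For the particular operads treated in [CPRW] and [He], some consequences of Theorem A were already known, as listed above. The main new step is Proposition 4.2. The passage from homology to homotopy follows the method used for spaces by Bousfield–Kan [BK, Chapter III] and Dror [Dr]. The double tower of Section 5 comes from [AK, CH2, S2].

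## 2. Preliminaries

We use the following standard facts.

**(F1)** If $M(n)$ is $a$-connective and $V$ is $b$-connective, then $M_n(V)$ is $(a+nb)$-connective.

**(F2)** A right $\mathcal O$-module $M$ has a natural filtration by the submodules $M^{>l}$ of arities $>l$. The layer $M^{>w-1}/M^{>w}$ is concentrated in one arity, so $\mathcal O$ acts on it through $A$. Hence
$$(M^{>w-1}/M^{>w})\circ_{\mathcal O}X\simeq M_w(QX).$$
In particular, the fibre of $T_kX\to T_{k-1}X$ is naturally $\mathcal O_k(QX)$ [HH, Theorem 4.21].

**(F3)** There is a *weight decomposition* $M\circ_{\mathcal O}UV\simeq\bigoplus_w(M\circ_{\mathcal O}A)_w(V)$, natural in $M$. In particular, $QUV\simeq\bigoplus_nK_n(V)$.

**(F4)** The $\mathcal O$-algebras are the algebras for the monad $\mathbb O=\bigoplus_n\mathcal O_n(-)$ on $\mathrm{Mod}_A$. The bar resolution gives $QX\simeq|[p]\mapsto\mathbb O^pX|$. The two face maps $\mathbb OX\to X$ are the action and the projection to arity one.

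**(F5)** On connective modules, $\mathbb O$ preserves the maps that induce isomorphisms on $\pi_{\le m}$. So for a connective algebra $X$, the map $X\to X_{\le m}$ is the universal map to a connective algebra with no homotopy above degree $m$.

Call a tower of spectra *negligible* if each of its towers of homotopy groups is pro-zero. A map is a pro-$\pi_*$-isomorphism exactly when its cofibre is negligible. Such a map induces an equivalence on limits. If a constant tower $G$ of groups maps pro-isomorphically to $\{G_k\}$, then $G\to G_k$ is injective for large $k$.

**Lemma 2.1.**

1. *Let $V\to\{V_k\}$ be a pro-$\pi_*$-isomorphism of connective $A$-modules, and let $W$ be bounded above. Then $\operatorname{colim}_k\operatorname{Map}(V_k,W)\simeq\operatorname{Map}(V,W)$.*
2. *If $X\to\{Y_k\}$ is a pro-$\pi_*$-isomorphism of connective algebras, then $QX\to\{QY_k\}$ is a pro-$\pi_*$-isomorphism.*

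*Proof.* (1) Let $C_k$ be the cofibre of $V\to V_k$. Towers that are pro-zero in the homotopy category are closed under shifts and extensions. They include the negligible towers of discrete modules. By induction on $t$, they therefore include $\{(C_k)_{\le t}\}$. Hence $\operatorname{colim}_k[C_k,\Sigma^jW]=0$ for all $j$.

(2) By (1) and the Yoneda lemma, $X_{\le m}\to\{(Y_k)_{\le m}\}$ is an isomorphism of pro-objects in the homotopy category of $A$-modules. By (F5), the functor $\pi_m\mathbb O^p$ factors through truncation. So $\mathbb O^pX\to\{\mathbb O^pY_k\}$ is a pro-$\pi_*$-isomorphism for every $p$. Now use the first quadrant spectral sequence of the realization in (F4). ∎

Strong convergence in [HH, Remark 1.13] means two things:

- (i) each entry of the spectral sequence stabilizes at a finite page;
- (ii) each total degree has only finitely many nonzero $E^\infty$-terms.

**Lemma 2.2.** *The spectral sequence of a tower of spectra $\{Z_k\}_{k\ge1}$ converges strongly if and only if $\lim Z\to\{Z_k\}$ is a pro-$\pi_*$-isomorphism.*

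*Proof.* Put $Z_0=0$, fix $i$, and let $G_k^l=\operatorname{im}(\pi_iZ_l\to\pi_iZ_k)$. For $r\ge k$, the $E^r$-term of the $k$-th layer in total degree $i$ is the kernel of the surjection $G_k^{k+r-1}\to G_{k-1}^{k+r-1}$.

By induction on $k$, condition (i) says that every sequence $(G^l_k)_l$ stabilizes. Given this, (ii) says that the tower of stable images is eventually constant. Together they say that each tower $\{\pi_iZ_k\}$ is pro-constant. The Milnor sequence finishes the proof. ∎

In particular, a split coaugmented cosimplicial spectrum $E^{-1}\to E^\bullet$ gives a pro-$\pi_*$-isomorphism $E^{-1}\to\{\operatorname{Tot}_sE^\bullet\}$. The TQ-resolution of a trivial algebra is split, so trivial algebras are always TQ-complete.

## 3. Nilpotent algebras

This section does not use tameness.

Let $f\colon X\to Y$ be a map of connective algebras with fibre $F$. The compatible actions of $\mathcal O(n)\otimes X^{\otimes(n-1)}$ on $X$ and $Y$ give a map
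$$\mathcal O(n)\otimes X^{\otimes(n-1)}\otimes F\to F,$$
natural in $f$. So formula (1) also defines $DM$ for subgroups $M\subseteq\pi_iF$.

**Lemma 3.1 (relative Hurewicz).** *Suppose that $F$ is $m$-connective, where $m\ge0$. Then $\operatorname{fib}(Qf)$ is $m$-connective, and the unit induces an isomorphism*
$$\pi_mF/D\pi_mF\cong\pi_m\operatorname{fib}(Qf).$$
*In particular, $\pi_0QX=\pi_0X/D\pi_0X$.*

*Proof.* First let $V\to W$ be any map of connective $A$-modules with $m$-connective fibre $F'$. The fibre of $V^{\otimes n}\to W^{\otimes n}$ has a finite filtration with $m$-connective quotients
$$V^{\otimes a}\otimes F'\otimes W^{\otimes b},\qquad a+b=n-1.$$
Since $\pi_0V\to\pi_0W$ is onto, $\pi_m$ of this fibre is generated by the images of the groups $\pi_m(V^{\otimes a}\otimes F'\otimes V^{\otimes b})$.

Tensor with $\mathcal O(n)$ over $A^{\otimes n}$ and take homotopy orbits. We find that the fibre of $\mathcal O_n(V)\to\mathcal O_n(W)$ is $m$-connective. By symmetry, its $\pi_m$ is generated by the image of $\pi_0\mathcal O(n)\otimes(\pi_0V)^{\otimes(n-1)}\otimes\pi_mF'$.

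It follows that every $G_p=\operatorname{fib}(\mathbb O^pX\to\mathbb O^pY)$ is $m$-connective. By (F4), $\operatorname{fib}(Qf)=|G_\bullet|$ is $m$-connective, and its $\pi_m$ is the cokernel of
$$d_0-d_1\colon\pi_mG_1\to\pi_mG_0=\pi_mF.$$
The two faces agree on the arity one summand of $G_1$. On the other summands, one face is zero and the other is the action. By the description of generators above, the image is $D\pi_mF$. ∎

**Lemma 3.2.** *For any connective algebra, the conditions of Theorem A(3) satisfy (d) ⇒ (e) ⇒ (f).*

*Proof.* By composing operations, $D^j\pi_iX$ is generated by elements (1) with $n\ge j+1$. So (d) implies (e).

Suppose that $f\colon X'\to Y$ is a map of connective algebras with fibre $\Sigma^mM$, where $M$ is discrete and $m\geq 0$. By Lemma 3.1, truncation gives a map $\operatorname{cofib}(Qf)\to\Sigma^{m+1}(M/DM)$. By adjunction we obtain a map
$$Y\to U\Sigma^{m+1}(M/DM)$$
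together with a nullhomotopy of its restriction to $X'$.

Let $Y_1$ be the fibre of this map. It is connective, and $f$ lifts to $f_1\colon X'\to Y_1$. On fibres over $Y$, the map $f_1$ induces the Hurewicz map $M\to M/DM$, up to sign. Hence $f_1$ has fibre $\Sigma^mDM$. By naturality, the action of $\pi_0X'$ on $DM$ is the restriction of its action on $M$.

If $D^jM=0$, then $j$ repetitions of this construction end in an equivalence. Apply this to $X_{\le m}\to X_{\le m-1}$. Here $M=\pi_mX$, with its usual action by naturality. So (e) implies (f). ∎

For connective $X$, each $T_kX$ is a connective $\tau_k\mathcal O$-algebra. It therefore satisfies (d), (e) and (f).

**Proposition 3.3.** *Let $X\to\{Y_k\}$ be a map from a connective algebra to a tower of connective algebras. Suppose that $QX\to\{QY_k\}$ is a pro-$\pi_*$-isomorphism.*

1. *If $N$ is bounded above and has a principally refined Postnikov tower, then $\operatorname{colim}_k\operatorname{Map}(Y_k,N)\simeq\operatorname{Map}(X,N)$.*
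2. *If $X$ and all $Y_k$ have principally refined Postnikov towers, then $X\to\{Y_k\}$ is a pro-$\pi_*$-isomorphism.*

*Proof.* By adjunction and Lemma 2.1(1), the conclusion of (1) holds for $N=UW$ with $W$ bounded above. The class of $N$ for which it holds is closed under fibres, because filtered colimits of spaces commute with finite limits. This proves (1).

For (2), let $\mathcal N_m$ be the homotopy category of connective algebras that have principally refined Postnikov towers and no homotopy above degree $m$. It contains $X_{\le m}$ and all $(Y_k)_{\le m}$. By (1) and (F5),
$$\operatorname{colim}_k[(Y_k)_{\le m},N]\cong[X_{\le m},N]\qquad\text{for all }N\in\mathcal N_m.$$
Thus $X_{\le m}\to\{(Y_k)_{\le m}\}$ is an isomorphism in $\operatorname{Pro}(\mathcal N_m)$. Apply $\pi_m$. ∎

## 4. The homology of the completion tower

We need the well-known filtration of the bar construction by the number of tensor factors.

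**Lemma 4.1.** *Let $Y$ be an $\mathcal O$-algebra in a presentably symmetric monoidal stable $R$-linear ∞-category. Then $QY$ is the colimit of a sequence $0=Q_0Y\to Q_1Y\to\cdots$ with $Q_nY/Q_{n-1}Y\simeq K_n(Y)$.*

*Proof.* Consider sequences $0=Z_0\to Z_1\to\cdots$ under Day convolution. The colimit functor is nonunital symmetric monoidal. Its right adjoint sends $Y$ to $cY=(0\to Y=Y=\cdots)$. Since $\mathcal O(0)=0$, this makes $cY$ an $\mathcal O$-algebra with colimit $Y$.

The colimit and associated graded functors preserve colimits and tensor products, so both commute with $Q$. Thus $Q(cY)$ is a sequence with colimit $QY$. The graded algebra $\operatorname{gr}(cY)$ is $Y$ concentrated in grading 1, and so it is a trivial algebra. By (F3), $\operatorname{gr}_nQ(cY)\simeq K_n(Y)$. ∎

**Proposition 4.2.** *Let $X$ be connective, and put $W_k=\bigoplus_{j\le k}\mathcal O_j(QX)$. Let $l\ge k$, and suppose that $K_n(W_k)$ is $c$-connective for all $n>l/k$. Then the transition map*
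$$\operatorname{cofib}(QX\to QT_lX)\longrightarrow\operatorname{cofib}(QX\to QT_kX)$$
*factors through a $c$-connective spectrum.*

*Proof.* Put $N_k=A\circ_{\mathcal O}\tau_k\mathcal O$. Let $C_k$ be the cofibre of the map of right $\mathcal O$-modules $A=A\circ_{\mathcal O}\mathcal O\to N_k$. The transition map in question is
$$C_l\circ_{\mathcal O}X\to C_k\circ_{\mathcal O}X.$$

The map $\mathcal O\to\tau_l\mathcal O$ is an equivalence in arities $\le l$. Hence $C_l\simeq C_l^{>l}$, and $C_l\to C_k$ factors through $C_k^{>l}$. Since $A$ is concentrated in arity 1, we have $C_k^{>l}\simeq N_k^{>l}$. So it suffices to show that $N_k^{>l}\circ_{\mathcal O}X$ is $c$-connective.

The bimodule $\tau_k\mathcal O$ is an $\mathcal O$-algebra in right $\mathcal O$-modules, for the tensor product of symmetric sequences. In that category $N_k=Q(\tau_k\mathcal O)$. By Lemma 4.1, $N_k$ has an exhaustive increasing filtration by right $\mathcal O$-modules with quotients
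$$E^n=K_n(\tau_k\mathcal O),\qquad n\ge1.$$
The functor $M\mapsto M^{>l}\circ_{\mathcal O}X$ preserves colimits. So it suffices to show that each $(E^n)^{>l}\circ_{\mathcal O}X$ is $c$-connective.

The module $E^n$ is concentrated in arities $\le nk$. If $n\le l/k$, then $(E^n)^{>l}=0$. If $n>l/k$, then (F2) gives $(E^n)^{>l}\circ_{\mathcal O}X$ a finite filtration with quotients $(E^n)_w(QX)$, for $l<w\le nk$. Each quotient is a summand of
$$E^n\circ_AQX\simeq K_n(\tau_k\mathcal O\circ_AQX)=K_n(W_k),$$
which is $c$-connective by assumption. ∎

## 5. Proof of Theorem A

Put $P=\pi_0QX$.

**Part (1).** The module $W_k$ is connective and $\pi_0W_k\cong\bigoplus_{j\le k}\pi_0\mathcal O_j(P)$. Fix $k$ and $c$. By tameness over $P$, Proposition 4.2 applies for all large $l$. Thus the cofibre of $QX\to\{QT_kX\}$ is negligible. The statement about mapping spaces follows from Lemma 3.2 and Proposition 3.3(1).

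**Part (3), except condition (c).** Lemma 2.2 gives (a) ⇔ (b).

If (a) holds, then for each $i$ the map $\pi_iX\to\pi_iT_kX$ is injective for some $k$. Operations of arity $>k$ vanish on $T_kX$, so (d) holds.

Lemma 3.2 gives (d) ⇒ (e) ⇒ (f). Part (1) and Proposition 3.3(2) give (f) ⇒ (a).

**Part (2), and condition (c).** Put $Y^\bullet=(UQ)^{\bullet+1}X$ and $Z_{k,s}=\operatorname{Tot}_sT_kY^\bullet$. There are natural maps under $X$
$$\operatorname{Tot}_sY^\bullet\xrightarrow{\ \alpha\ }Z_{k,s}\xleftarrow{\ \beta\ }T_kX.$$
We use the following observation. If a double tower $\{C_{k,s}\}$ is negligible in $k$ for each fixed $s$, then its diagonal is negligible, because $C_{l,l}\to C_{k,k}$ factors through $C_{l,k}$. The same holds with the variables exchanged.

The coaugmented cosimplicial $A$-module $QX\to QY^\bullet$ is split, and so is its image under each $\mathcal O_j$. By (F2) and induction on $k$, the map $\beta$ is a pro-$\pi_*$-isomorphism in $s$ for each fixed $k$. Hence $\{T_kX\}\to\{Z_{k,k}\}$ is a pro-$\pi_*$-isomorphism. This step uses no hypothesis on $X$ or tameness. It defines the comparison map
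$$X^\wedge_{\mathrm{TQ}}\longrightarrow\lim_kZ_{k,k}\simeq X^{h\wedge}.$$

Each $Y^j$ is a connective trivial algebra, and so is nilpotent. Lemma 3.1 gives $\pi_0QUV\cong\pi_0V$ for connective $V$. Hence $\pi_0QY^j\cong P$ for all $j$.

The implication (e) ⇒ (a) therefore applies to every $Y^j$. Since $\operatorname{Tot}_s$ is a finite limit, $\alpha$ is a pro-$\pi_*$-isomorphism in $k$ for each fixed $s$. Consequently both maps
$$\{\operatorname{Tot}_kY^\bullet\}\longrightarrow\{Z_{k,k}\}\longleftarrow\{T_kX\}$$
are pro-$\pi_*$-isomorphisms. This proves (2) and (a) ⇔ (c).

**Part (4).** Suppose that $X\to N$ is a TQ-equivalence with $N$ nilpotent. By (F2), the towers of $X$ and $N$ are equivalent. Part (3) applies to $N$ and gives strong convergence.

Conversely, suppose that the spectral sequence converges strongly, and put $N=X^{h\wedge}$. By Lemma 2.2, $N\to\{T_kX\}$ is a pro-$\pi_*$-isomorphism. So each $\pi_iN$ injects into some $\pi_iT_kX$. Thus $N$ is connective and satisfies (d), and hence is nilpotent. In
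$$QX\to QN\to\{QT_kX\},$$
the second map is a pro-$\pi_*$-isomorphism by Lemma 2.1(2), and the composite is one by part (1). Hence $QX\to QN$ is an equivalence. ∎

The criterion in part (4) can be checked with a plus construction; compare [La].

**Lemma 5.1.** *Let $X$ be connective and let $J\subseteq\pi_0X$ be an ideal. Suppose that every element of $J$ is a sum of values of operations of arity $\ge2$ on elements of $J$. Then there is a TQ-equivalence $X\to X^+$ with $X^+$ connective and $\pi_0X^+=\pi_0X/J$.*

*Proof.* Let $L$ be the free algebra on degree 0 generators $[x]$, for $x\in J$. Define $\epsilon\colon L\to X$ by $[x]\mapsto x$. Choose $e_x\in D\pi_0L$ with $\epsilon(e_x)=x$, and define $\psi\colon L\to L$ by $[x]\mapsto[x]-e_x$.

Then $Q\psi$ is an equivalence and $\epsilon\psi$ is null. So the cofibre $Z$ of $\psi$ in algebras has $QZ=0$, and $\epsilon$ extends to $Z\to X$. Let $X^+$ be the cofibre of this map in algebras. The conclusions follow because $Q$ preserves pushouts, and so does $\pi_0$ as a functor from connective algebras to discrete algebras. ∎

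**Remark 5.2.** If $\pi_0QX=0$, the hypothesis of Theorem A holds for every $\mathcal O$. A 0-connected algebra is nilpotent, so part (3) recovers [HH, 1.12(a)]. For connective $X$ with $\pi_0QX=0$, Lemma 5.1 applies with $J=\pi_0X$. So part (4) recovers [HH, 1.12(b)] for connective algebras.

**Remark 5.3.** Left $\mathcal O$-modules are $\mathcal O$-algebras in symmetric sequences. The proof of Theorem A applies unchanged to symmetric sequences in arities $\le r$, with the levelwise t-structure. So the theorem also holds for left modules, when its hypotheses and conclusions are read one $r$ at a time.

## 6. Proof of Theorem B

**Lemma 6.1.** *Let $\{Z_k\}_{k\ge1}$ be a direct sum of towers of spectra $\{Z_k(w)\}$, $w\ge1$, with $Z_k(w)=0$ for $k\ge w$. Suppose that for some $d$ the map $\pi_dZ_l\to\pi_dZ_1$ is nonzero for every $l$. Then $\lim_kZ_k\ne0$.*

*Proof.* Put $G_k=\bigoplus_w\pi_dZ_k(w)$ and $\widehat G_k=\prod_w\pi_dZ_k(w)$. Since $\lim\widehat G_k=0$, there are injections
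$$\lim(\widehat G_k/G_k)\hookrightarrow{\lim}^1G_k\hookrightarrow\pi_{d-1}\lim Z_k.$$
Choose $l_1<w_1<l_2<w_2<\cdots$ and elements $g_j\in\pi_dZ_{l_j}(w_j)$ with nonzero image in $\pi_dZ_1(w_j)$. For each $k$, the images of the $g_j$ with $l_j\ge k$ define an element of $\widehat G_k/G_k$. These elements are compatible, and the one for $k=1$ is nonzero. ∎

Theorem A gives (1) ⇒ (2) and (1) ⇒ (3). A connective trivial algebra is nilpotent and TQ-complete, so each of (2) and (3) implies (4). It remains to prove (4) ⇒ (1).

Put $V=\bigoplus_{\mathbb N}A$ and $S_k=\tau_k\mathcal O\circ_{\mathcal O}A$. Then $S_1=K$. Also $S_k$ agrees with $\mathcal O\circ_{\mathcal O}A=A$ in arities $\le k$, so $S_k(w)=0$ for $2\le w\le k$. By (F3),
$$T_kUV\simeq V\oplus\bigoplus_{w\ge2}\big(S_k(w)\otimes(\mathbb N^w)_+\big)_{h\Sigma_w},$$
and the coaugmentation is the inclusion of $V$. The free orbit of $(1,\dots,w)\in\mathbb N^w$ contributes a summand $S_k(w)$, naturally in $k$. So (4) implies
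$$\lim_k\bigoplus_{w\ge2}S_k(w)=0. \tag{2}$$

Suppose that $\mathcal O$ is not tame. Each $K(w)$ is connective, so there is a least $d$ such that $\pi_dK(w)\ne0$ for infinitely many $w$. Choose $w_0$ such that $K(w)$ is $d$-connective for all $w\ge w_0$.

By (F2), the fibre of $S_j(w)\to S_{j-1}(w)$ is a sum of homotopy orbits of modules
$$\mathcal O(j)\otimes_{A^{\otimes j}}\big(K(w_1)\otimes\dots\otimes K(w_j)\big),\qquad w_1+\dots+w_j=w.$$
If $w\ge jw_0$, then some $w_i\ge w_0$, so this fibre is $d$-connective. Hence $\pi_dS_l(w)\to\pi_dK(w)$ is onto for $w\ge lw_0$.

For every $l$, this map is therefore nonzero for some $w\geq 2$. Lemma 6.1 now contradicts (2). ∎

## 7. Proof of Theorem C

### A counterexample to Schonsheck's conjecture

Let $\mathbb F$ be a countable field and let $R=H\mathbb F$. Let $\mathcal O$ be the free operad on one degree 0 operation $\mu_n$ of each arity $n\ge2$, with no symmetry imposed. Let $X$ be the discrete algebra with basis $a,b,c$ and
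$$\mu_2(a,a)=b,\qquad\mu_n(b,\dots,b)=c\quad\text{for all }n\ge2.$$
All other values of the $\mu_n$ on basis elements are zero. Then $DX=\langle b,c\rangle$, $D^2X=\langle c\rangle$ and $D^3X=0$. By Lemma 3.2, the Postnikov tower of $X$ is principally refined.

Put $Y^\bullet=(UQ)^{\bullet+1}X$. We claim that $c$ maps to zero in $\pi_0\operatorname{Tot}_sY^\bullet$ for every $s$.

Let $Y^\bullet_{\ge1}$ be the levelwise 1-connective cover of the underlying cosimplicial module. The group $\pi_0\operatorname{Tot}(Y^\bullet_{\le0})$ is a subgroup of $\pi_0Y^0=X/DX$, in which $b$ vanishes. So the image of $b$ in $\pi_0\operatorname{Tot}Y^\bullet$ lifts to $\pi_0\operatorname{Tot}Y^\bullet_{\ge1}$.

Take the $n$-th tensor power of this lift and apply $\mu_n$. This shows that the image of $c=\mu_n(b,\dots,b)$ in $\pi_0\operatorname{Tot}_sY^\bullet$ comes from
$$\pi_0\operatorname{Tot}_s\big((Y^\bullet_{\ge1})^{\otimes n}\big).$$
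The partial totalization $\operatorname{Tot}_s$ of a levelwise $n$-connective cosimplicial spectrum is $(n-s)$-connective. So this group vanishes for $n>s$, which proves the claim.

Suppose that $X$ is TQ-complete. By the Milnor sequence, $\lim^1_s\pi_1\operatorname{Tot}_sY^\bullet$ is then a subgroup of $X$ containing $c$. It is therefore countable and nonzero.

However, the groups $\pi_1\operatorname{Tot}_sY^\bullet$ are countable, by the bar construction (F4). The $\lim^1$ of a tower of countable abelian groups is either zero or uncountable [Gr; MM, Theorem 2]. This is a contradiction. ∎

### The trivial $E_\infty$-algebra on $\Sigma^{-1}R$

Let $\mathcal O$ be the nonunital commutative operad, and put $V=\Sigma^{-1}R$ and $X=UV$. Let $F_k=\mathcal O^{>k}\circ_{\mathcal O}X$, which is the fibre of $X\to T_kX$. We show that $\lim F_k\neq0$.

By (F3), $F_k=\bigoplus_wF_k(w)$, with $F_k(w)=0$ for $k\ge w$. Since $F_0=X$, we also have $F_0(w)=0$ for $w\ge2$. By (F2), the cofibre $L_j(w)$ of $F_j(w)\to F_{j-1}(w)$ is the weight $w$ part of
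$$\Big(\bigoplus_mK_m(V)\Big)^{\otimes j}_{h\Sigma_j},$$
where $K_m(V)$ has weight $m$. Thus:

- $L_1(w)=K_w(V)$;
- $L_w(w)=V^{\otimes w}_{h\Sigma_w}$;
- for $1<j<w$, the layer $L_j(w)$ is a sum of homotopy orbits of tensor products, each having a factor $K_m(V)$ with $1<m<w$.

Fix an odd prime $p$ and localize at $p$. For $1<w<p$ we have $H_*(\Sigma_w;\mathbb Z_{(p)}^{\mathrm{sgn}})=0$, and so $L_w(w)=0$. Since $F_0(w)=0$, induction on $w$ gives $K_w(V)=0$ for $1<w<p$. It follows that $L_j(p)=0$ for $1<j<p$. Hence
$$V^{\otimes p}_{h\Sigma_p}=F_{p-1}(p)\longrightarrow F_1(p)$$
is a $p$-local equivalence.

The groups $H_*(\Sigma_p;\mathbb Z_{(p)}^{\mathrm{sgn}})$ are the coinvariants of $H_*(C_p;\mathbb Z_{(p)})\otimes\mathrm{sgn}$ under $(\mathbb Z/p)^\times$. A unit $u$ acts on $H_{2t-1}(C_p)=\mathbb Z/p$ by $u^t$, and its sign is congruent to $u^{(p-1)/2}$ modulo $p$. So the lowest nonzero group is $\mathbb Z/p$, in degree $p-2$. Using the Hurewicz theorem when $R$ is the sphere, we get
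$$\pi_{-2}\big(V^{\otimes p}_{h\Sigma_p}\big)_{(p)}=\mathbb Z/p.$$

Therefore the integral map $\pi_{-2}F_{p-1}\to\pi_{-2}F_1$ is nonzero for every odd prime $p$. So $\pi_{-2}F_l\to\pi_{-2}F_1$ is nonzero for every $l$. By Lemma 6.1, $\lim F_k\ne0$. ∎

## 8. Applications

**Corollary 8.1.** *Let $1\le d\le\infty$. Let $X$ be a connective nonunital $E_d$-algebra over $R$, and put $I=\pi_0X$.*

1. *$X^\wedge_{\mathrm{TQ}}\simeq X^{h\wedge}$.*
2. *$X\to\{T_kX\}$ is a pro-$\pi_*$-isomorphism if and only if $I^k=0$ for some $k$.*
3. *The spectral sequence of $\{T_kX\}$ converges strongly if and only if $I^k=I^{k+1}$ for some $k$.*

*Proof.* The operad is tame, so (1) is Theorem A(2).

For (2), an element of the form (1) is a linear combination of products $x_1\cdots x_a\,y\,x_{a+1}\cdots x_{n-1}$, with the $x_j$ in some order. If $I^k=0$, these vanish for $n\ge2k$. Conversely, condition (d) for $i=0$ says that $I$ is nilpotent. Apply Theorem A(3).

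For (3), note that $\pi_0T_kX=I/I^{k+1}$. If the spectral sequence converges strongly, this tower of surjections is pro-constant by Lemma 2.2. So the powers of $I$ stabilize. Conversely, if $J=I^k=I^{k+1}$, then $J^2=J$. Lemma 5.1 gives a TQ-equivalence $X\to X^+$ with $\pi_0X^+=I/I^k$. As in (2), $X^+$ is nilpotent. Apply Theorem A(4). ∎

The last corollary contains [HH, Theorems 1.5 and 1.9(a)] as its 0-connected case.

**Corollary 8.2.** *Let $X$ and $Y$ be nilpotent, and suppose that $\mathcal O$ is tame over $\pi_0QX$ and over $\pi_0QY$.*

1. *For $m\ge0$, a map $f\colon X\to Y$ is $m$-connected if and only if $Qf$ is $m$-connected.*
2. *Suppose that all homotopy groups of $R$ and of each $\mathcal O(n)$ are finitely generated. If all $\pi_iQX$ are finitely generated (respectively finite), then so are all $\pi_iX$.*

*Proof.* (1) A map is $m$-connected when its fibre is $m$-connective. So "only if" is Lemma 3.1.

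Suppose that $Qf$ is $m$-connected. The first part of the proof of Lemma 3.1 shows that each $\mathcal O_j(Qf)$ is $m$-connected. Hence each $T_kf$ is $m$-connected. By Theorem A, $\operatorname{fib}(f)\to\{\operatorname{fib}(T_kf)\}$ is a pro-$\pi_*$-isomorphism. So $f$ is $m$-connected.

(2) As in [HH, §4], the bar and homotopy orbit spectral sequences show that each $\mathcal O_j(QX)$ has finitely generated (respectively finite) homotopy groups. This step needs only that $QX$ is bounded below. The same then holds for each $T_kX$. By Theorem A, $\pi_iX$ injects into $\pi_iT_kX$ for large $k$. ∎

## References

- **[AK]** G. Arone and M. Kankaanrinta, *A functorial model for iterated Snaith splitting with applications to calculus of functors*, Fields Inst. Commun. 19 (1998), 1–30.
- **[BK]** A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.
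- **[CPRW]** R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra, *Lie, associative and commutative quasi-isomorphism*, Acta Math. 233 (2024), 195–238.
- **[Ch]** M. Ching, *Bar constructions for topological operads and the Goodwillie derivatives of the identity*, Geom. Topol. 9 (2005).
- **[CH1]** M. Ching and J. E. Harper, *Derived Koszul duality and TQ-homology completion of structured ring spectra*, arXiv:1502.06944.
- **[CH2]** M. Ching and J. E. Harper, *A nilpotent Whitehead theorem for TQ-homology of structured ring spectra*, arXiv:1806.09901.
- **[CS]** M. Ching and P. Salvatore, *Koszul duality for topological $E_n$-operads*, Proc. London Math. Soc. 125 (2022).
- **[Dr]** E. Dror, *Pro-nilpotent representation of homology types*, Proc. Amer. Math. Soc. 38 (1973).
- **[Fr]** B. Fresse, *Koszul duality of operads and homology of partition posets*, Contemp. Math. 346 (2004), 115–215.
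- **[Gr]** B. Gray, *Spaces of the same $n$-type, for all $n$*, Topology 5 (1966).
- **[HH]** J. E. Harper and K. Hess, *Homotopy completion and topological Quillen homology of structured ring spectra*, Geom. Topol. 17 (2013), 1325–1416; arXiv:1102.1234.
- **[He]** G. Heuts, *Koszul duality and a conjecture of Francis–Gaitsgory*, arXiv:2408.06173.
- **[La]** T. Lawson, *The plus-construction, Bousfield localization, and derived completion*, J. Pure Appl. Algebra 214 (2010), 596–604.
- **[MM]** C. A. McGibbon and J. M. Møller, *On spaces with the same $n$-type for all $n$*, Topology 31 (1992).
- **[ND]** *Nilpotent deformation theory via ultrasolid algebra*, arXiv:2610.20801.
- **[PRY]** D. Petersen, V. Roca i Lucio and S. Yalin, *Unifying Koszul dualities via point-set models*, arXiv:2603.29910.
- **[S1]** N. Schonsheck, *Fibration theorems for TQ-completion of structured ring spectra*, arXiv:2002.00038.
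- **[S2]** N. Schonsheck, *TQ-completion and the Taylor tower of the identity functor*, arXiv:2011.00570.
- **[Zh]** Y. Zhang, *Homotopy pro-nilpotent structured ring spectra and topological Quillen localization*, arXiv:1902.03500.
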